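# Two-color regularity of $ax^2+by^2=az^2$ and related equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any positive integers $a$ and $b$, we show that every 2-coloring of the positive integers has infinitely many pairwise non-proportional monochromatic solutions to $ax^2+by^2=az^2$. More generally, this holds for $ax^2+by^2=cz^2$ whenever $(a,b,c)$ satisfies Rado's condition and $ac$ or $bc$ is a square. This settles the two-color case of the generalized Pythagorean conjecture for $a=c$ and for $b=c$, and in particular for $x^2+2y^2=z^2$. The case $a+b=c$ with neither $ac$ nor $bc$ a square is left open.

## 1. Introduction

Write $\mathbb Z^+=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$, and let $\mathbb E$ denote the average over a finite set. Given a coloring of $\mathbb Z^+$, a solution of an equation is *monochromatic* if all its coordinates have the same color. The equation is *2-regular* if every 2-coloring has a monochromatic solution with distinct coordinates. It is *partition regular* if every finite coloring has one.

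In 1933, R. Rado [R] proved that $ax+by=cz$, with $a,b,c\in\mathbb Z^+$, is partition regular exactly when $a=c$, $b=c$ or $a+b=c$. Such $(a,b,c)$ are called *Rado triples*. This paper concerns the equation
$$ax^2+by^2=cz^2\qquad(x,y,z\in\mathbb Z^+).\tag{1.0}$$
P. Erdős and R. L. Graham asked whether it is partition regular when $a=b=c=1$. By Rado's theorem, (1.0) can be partition regular only for Rado triples, and it is conjectured to be so for all of them (see [F, Conjecture 1] and [FM]). The survey [F] singles out three test cases:
$$x^2+y^2=z^2,\qquad x^2+2y^2=z^2,\qquad x^2+y^2=2z^2 .$$

In 2017, N. Frantzikinakis and B. Host [FH] showed that every finite coloring admits a solution of (1.0) with $x$ and $y$ of the same color, provided that $ac$, $bc$ and $(a+b)c$ are all squares. Frantzikinakis, O. Klurman and J. Moreira [FKM1, FKM2] later showed that it suffices for $ac$ or $bc$ to be a square. Monochromatic triples have been found for colorings defined by multiplicative functions: see Frantzikinakis and A. Mountakis [FM] for pretentious functions, and G. Azevedo and Moreira [AM] for the Pythagorean equation.

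For arbitrary 2-colorings, M. Heule, O. Kullmann and V. Marek [HKM] obtained the following in 2016 by a very large computation.

**Theorem 1.0.** *Every 2-coloring of $[7825]$ has a monochromatic solution to $x^2+y^2=z^2$.*

In 2026, J. Leng [L] and W. J. Wesley [W] gave new proofs that $x^2+y^2=z^2$ is 2-regular. Both reduce the problem to correlations between pairs of variables, as we also do. Wesley then uses a computer-generated certificate for this one equation. Leng uses the fact that two of the three forms $m^2-n^2$, $2mn$, $m^2+n^2$ split, so that every pair involves a linear form.

For $x^2+2y^2=z^2$, however, the pair $(x,z)$ leads to the two irreducible forms $m^2\pm2n^2$. The vanishing of correlations along two such forms is an Elliott-type conjecture of [FKM2]. We neither prove nor assume that conjecture. Our main result is the following.

**Theorem 1.1.** *Let $a,b,c\in\mathbb Z^+$ with $c=a\rho^2$, where $\rho$ is a positive rational number. Assume that*
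$$\rho=1\qquad\text{or}\qquad a\rho^{4i}+b\rho^{4j}=c\ \text{ for some } i,j\in\mathbb Z.\tag{1.1}$$
*Then every 2-coloring of $\mathbb Z^+$ has infinitely many pairwise non-proportional monochromatic solutions to $(1.0)$. In particular, $(1.0)$ is 2-regular.*

Taking $\rho=1$ or $i=j=0$, and interchanging $x$ and $y$ if necessary, we see that (1.0) is 2-regular for every Rado triple with $ac$ or $bc$ a square. This includes all triples with $a=c$ or $b=c$.

Theorem 1.1 also gives 2-regular equations that are not partition regular, such as $4x^2+12y^2=z^2$. Some condition like (1.1) is needed, since coloring by the parity of the 2-adic valuation avoids $x^2+y^2=4z^2$. Our method does not reach $x^2+y^2=2z^2$, and it is limited to two colors.

Let $\mathcal M$ be the compact group of homomorphisms $f$ from $\mathbb Q^\times$ to the unit circle with $f(-1)=1$. We call $f$ *pretentious* if
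$$\sum_p\frac{1-\operatorname{Re}\big(f(p)\overline{\chi(p)}p^{-\mathrm i\tau}\big)}p<\infty\tag{1.2}$$
for some Dirichlet character $\chi$ and some real $\tau$, and *aperiodic* otherwise. The pretentious functions form a Borel set $\mathcal M_p$ [FKM1, Lemma 3.6]. Put $k=ab$ and
$$X(w)=w^2-k,\qquad Z(w)=w^2+k,\qquad r=X/Z,$$
$$H_0(w)=\rho\,r(w),\qquad H_1(w)=\frac{X(w)}{2aw},\qquad H_2(w)=\frac{Z(w)}{2a\rho w},$$
$$S(f,w)=\operatorname{Re}\big(1+f(H_0(w))+f(H_1(w))+f(H_2(w))\big).$$
Section 2 derives Theorem 1.1 from the following statement.

**Theorem 1.2.** *Under the hypotheses of Theorem 1.1, no Borel probability measure $\sigma$ on $\mathcal M$ satisfies*
$$\int S(f,w)\,d\sigma(f)=0\quad\text{for all but finitely many } w\in\mathbb Q.\tag{1.3}$$

Section 3 treats the case $\sigma(\mathcal M_p)>0$, and Section 4 the case $\sigma(\mathcal M_p)=0$. In the second case we show that (1.3) forces the unknown correlation between $x$ and $z$ to take the extreme value $-1$. We then exclude this value by an algebraic identity with an odd number of factors.

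## 2. Reduction of Theorem 1.1 to Theorem 1.2

We begin with two known estimates needed in Sections 3 and 4. We set $f(q)=0$ if $q$ is zero or undefined. In all our averages over $(m,n)\in[N]^2$, this and any other finite set of exceptional parameter values affects only $o(N^2)$ terms.

**Lemma 2.1** ([FKM2, Section 3], extending [FH, Theorem 9.7]). *Let $P$ be an irreducible binary quadratic form and let $\ell_1,\ldots,\ell_s$ be nonzero linear forms, all over $\mathbb Q$. Suppose that $\ell_1$ is not proportional to any other $\ell_j$. Let $f_0,\ldots,f_s\in\mathcal M$ with $f_1$ aperiodic, let $Q\in\mathbb Z^+$, and let $m_0,n_0\ge0$ be integers. Then, with $\mathbf v=(Qm+m_0,Qn+n_0)$,*
$$\lim_{N\to\infty}\mathbb E_{m,n\in[N]}\ f_0(P(\mathbf v))\prod_{j=1}^s f_j(\ell_j(\mathbf v))=0 .$$

**Lemma 2.2.** *Let $f\in\mathcal M$ satisfy $(1.2)$. Let $P$ be an integral binary form with $P(1,0)>0$ that is either linear or an irreducible quadratic of discriminant $D$. Put $\omega(p)=1$ in the first case and $\omega(p)=1+\left(\frac Dp\right)$ in the second. Let $Q=(K!)^2$ and*
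$$F(K,N)=\sum_{K<p\le N}\frac{\omega(p)}p\big(f(p)\overline{\chi(p)}p^{-\mathrm i\tau}-1\big).$$
*Then*
$$\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb E_{m,n\in[N]}\mathbf 1_{P(m,n)>0}\left|f\Big(\frac{P(Qm+1,Qn)}{P(1,0)}\Big)-\Big(\frac{P(Qm,Qn)}{P(1,0)}\Big)^{\mathrm i\tau}\exp F(K,N)\right|=0 .$$

The quadratic case is [FKM2, Proposition 4.9], and the linear case comes from [KMPT, Lemma 2.5]; see also [FM, Propositions 2.1 and 2.2]. In the linear case, the one-variable estimate is applied to $Q'j+1$ with $Q'=Q/P(1,0)$ and $j=P(m,n)$. Here $j=O(N)$, each value of $j$ occurs at most $N$ times, and replacing $N$ by a constant multiple changes $F(K,N)$ by $o(1)$.

*Proof of Theorem 1.1.* For $w\in\mathbb Q$, the triple
$$(x,y,z)=\big(\rho X(w),\,2a\rho w,\,Z(w)\big)\tag{2.1}$$
satisfies $ax^2+by^2=cz^2$. Its ratios $x/z$, $x/y$, $z/y$ are $H_0(w)$, $H_1(w)$, $H_2(w)$.

Let $\Delta:\mathbb Z^+\to\{\pm1\}$ be a coloring whose monochromatic solutions give only finitely many ratios $x:y:z$. For all but finitely many $w$, taking absolute values in (2.1) and clearing denominators gives a solution in positive integers of which no multiple is monochromatic. For this solution and every $n\in\mathbb Z^+$,
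$$1+\Delta(nx)\Delta(nz)+\Delta(nx)\Delta(ny)+\Delta(nz)\Delta(ny)=0.\tag{2.2}$$

Let $\Phi_j$ be the set of divisors of $(j!)^j$. Then $|u\Phi_j\cap\Phi_j|/|\Phi_j|\to1$ for each $u\in\mathbb Z^+$. Hence, along a subsequence, the limits
$$\phi(u/v)=\lim_j\mathbb E_{n\in\Phi_j}\Delta(nu)\Delta(nv)\qquad(u,v\in\mathbb Z^+)$$
exist and depend only on $u/v$. The function $\phi$ is real and positive definite on the positive rationals, and $\phi(1)=1$. By Bochner's theorem, $\phi(q)=\int f(q)\,d\sigma(f)$ for a probability measure $\sigma$ on $\mathcal M$. Averaging (2.2) over $n\in\Phi_j$ gives (1.3), contrary to Theorem 1.2.

Finally, up to scaling only finitely many solutions of (1.0) have two equal coordinates. So (1.0) is 2-regular. ∎

We record one consequence of (1.1). Every rational solution with $y\ne0$ is proportional to (2.1) with $w=a(\rho z+x)/y$. If $\rho\ne1$, we apply this to the solution $(\rho^{2i},\rho^{2j},1)$. This gives $e_0\in\mathbb Q^\times$ such that
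$$H_0(e_0),\ H_1(e_0),\ H_2(e_0)\ \text{ are even powers of }\rho.\tag{2.3}$$

## 3. Proof of Theorem 1.2 with $\sigma(\mathcal M_p)>0$

Assume (1.3) and $\sigma(\mathcal M_p)>0$. For $L,K,N\in\mathbb Z^+$, let $\mathbb E^{K,N}$ denote the average over
$$t=\frac{Qn}{L(Qm+1)},\qquad Q=(K!)^2,\quad m,n\in[N].$$
Given $K_1<\cdots<K_5$, let $\mathbb E^*$ be the mean of the ten averages $\mathbb E^{K_\alpha,K_\beta}$ with $\alpha<\beta$. We abbreviate
$$\operatorname{Liminf}=\liminf_{L\to\infty}\ \liminf_{K_1\to\infty}\cdots\liminf_{K_5\to\infty}.$$
Throughout the paper, Möbius maps are non-constant and defined over $\mathbb Q$. For each Möbius map $g$, (1.3) gives
$$\lim_{N\to\infty}\int\mathbb E^{K,N}S(f,g(t))\,d\sigma(f)=0.\tag{3.1}$$

**Claim 3.1.** *If $f$ is aperiodic and $g$ is a Möbius map, then $\mathbb E^{K,N}f(H_l(g(t)))\to0$ as $N\to\infty$, for $l=1,2$.*

Write $g(t)=\ell_1/\ell_2$, where $\ell_1,\ell_2$ are independent linear forms in $(Qm+1,Qn)$. Then $H_l(g(t))$ is a constant times $(\ell_1^2\mp k\ell_2^2)/(\ell_1\ell_2)$. The numerator is irreducible, or is a product of two linear forms not proportional to $\ell_1$. Lemma 2.1 with $f_1=\bar f$ proves the claim.

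Since $1+\operatorname{Re}f(H_0)\ge0$, Claim 3.1 shows that aperiodic functions contribute nonnegatively to the limits below.

For $f$ satisfying (1.2), put
$$\Theta_\pm(N)=\exp\Big(\mathrm i\sum_{2<p\le N}\Big(\Big(\frac{\pm k}p\Big)-1\Big)\frac{\operatorname{Im}\big(f(p)\overline{\chi(p)}p^{-\mathrm i\tau}\big)}p\Big),\qquad \theta_\pm(K,N)=\frac{\Theta_\pm(N)}{\Theta_\pm(K)} .$$

**Claim 3.2.** *Let $f$ satisfy $(1.2)$, and let $G\in\mathbb Q[t]$ with $G(0)=1$. Put $\theta=1$ if $G$ is linear. Put $\theta=\theta_\pm(K,N)$ if $G$ is quadratic with discriminant $\pm k$ times a nonzero square. In either case,*
$$\lim_{L\to\infty}\limsup_{K\to\infty}\limsup_{N\to\infty}\mathbb E^{K,N}|f(G(t))-\theta|=0 .$$

If $G$ is a reducible quadratic, then $k$ is a square and $\theta_+=1$ for large $K$, so the assertion follows from the linear case. We may therefore assume that $G$ is irreducible, of degree $d\in\{1,2\}$.

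Choose $C\in\mathbb Z^+$ so that $P(m,n)=Cm^dG(n/(Lm))$ is integral. Then
$$G(t)=\frac{P(Qm+1,Qn)}{P(1,0)}\,(Qm+1)^{-d}.$$
Apart from a proportion $O(L^{-1/2})$ of the pairs $(m,n)$, we have $n\le m\sqrt L$ and hence $G(n/(Lm))=1+O(L^{-1/2})$.

Apply Lemma 2.2 to $P$ and to the form $m$. By (1.2), the real part of $F(K,N)$ tends to $0$ as $K\to\infty$, uniformly in $N$. The imaginary parts combine to give $\theta$. The remaining factor is $G(n/(Lm))^{\mathrm i\tau}=1+O(L^{-1/2})$. This proves Claim 3.2.

**Claim 3.3.** *We have $f(\rho)=-1$ for $\sigma$-almost every $f\in\mathcal M_p$.*

We use an extra average over dilations, as in [FKM1]. With $\Phi_j$ as in Section 2, set
$$\Lambda(f)=\liminf_{j\to\infty}\ \operatorname{Liminf}\ \mathbb E_{u\in\Phi_j}\mathbb E^*S\big(f,1/(ut)\big).$$
By (3.1) and repeated use of Fatou's lemma, $\int\Lambda\,d\sigma\le0$. Claim 3.1 gives $\Lambda(f)\ge0$ for aperiodic $f$, and clearly $\Lambda(1)=4$.

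Let $f\ne1$ be pretentious. At $w=1/(ut)$ we have
$$H_0=\rho\,\frac{1-ku^2t^2}{1+ku^2t^2},\qquad H_1=\frac{1-ku^2t^2}{2aut},\qquad H_2=\frac{1+ku^2t^2}{2a\rho ut}.$$
By Claim 3.2, in computing $\Lambda(f)$ we may replace $f(H_0)$, $f(H_1)$, $f(H_2)$ by
$$f(\rho)\theta_+\overline{\theta_-},\qquad \theta_+\overline{f(2at)f(u)},\qquad \theta_-\overline{f(2a\rho t)f(u)} .$$
Since $f\neq1$, we have $\mathbb E_{u\in\Phi_j}f(u)\to0$. So the last two terms contribute nothing.

Let $z_{\alpha\beta}$ be the value of $f(\rho)\theta_+\overline{\theta_-}$ at $(K_\alpha,K_\beta)$. Then $f(\rho)=z_{12}z_{23}\overline{z_{13}}$. For complex numbers $z_1,\ldots,z_\nu$ of modulus one, with $\nu$ odd, the triangle and Cauchy–Schwarz inequalities give
$$\Big|1+\prod_l z_l\Big|^2=\Big|1-\prod_l(-z_l)\Big|^2\le\nu\sum_l|1+z_l|^2=2\nu\sum_l(1+\operatorname{Re}z_l).\tag{3.2}$$
Hence
$$\frac1{10}\sum_{\alpha<\beta}(1+\operatorname{Re}z_{\alpha\beta})\ge\frac{|1+f(\rho)|^2}{60}.$$
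Thus $\Lambda(f)\ge|1+f(\rho)|^2/60$ on all of $\mathcal M_p$, and Claim 3.3 follows.

We now consider the two alternatives in (1.1).

*Case 3.1.* $\rho=1$.

Here $f(\rho)=1$ for every $f$. So Claim 3.3 contradicts $\sigma(\mathcal M_p)>0$.

*Case 3.2.* $\rho\ne1$.

Let $e_0$ be as in (2.3), and put $\Lambda'(f)=\operatorname{Liminf}\mathbb E^*S(f,e_0+t)$. As before, $\int\Lambda'\,d\sigma\le0$, and $\Lambda'(f)\geq0$ for aperiodic $f$.

Let $f$ be pretentious with $f(\rho)=-1$. By (2.3), $f(H_l(e_0))=1$ for $l=0,1,2$. Apply Claim 3.2 to the polynomials
$$\frac{X(e_0+t)}{X(e_0)},\qquad \frac{Z(e_0+t)}{Z(e_0)},\qquad \frac{e_0+t}{e_0}.$$
It allows us to replace $S(f,e_0+t)$ by $1+\operatorname{Re}(\theta_+\overline{\theta_-}+\theta_++\theta_-)$.

At $(K_\alpha,K_\beta)$, each of the three products has the form $\Theta_\beta\overline{\Theta_\alpha}$ with $|\Theta_1|=\cdots=|\Theta_5|=1$. Moreover,
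$$\frac1{10}\sum_{\alpha<\beta}\operatorname{Re}\big(\Theta_\beta\overline{\Theta_\alpha}\big)=\frac{|\Theta_1+\cdots+\Theta_5|^2-5}{20}\ge-\frac14 .$$
Therefore $\Lambda'(f)\ge1/4$. By Claim 3.3, $\int\Lambda'\,d\sigma\ge\sigma(\mathcal M_p)/4>0$, a contradiction. ∎

## 4. Proof of Theorem 1.2 with $\sigma(\mathcal M_p)=0$

Assume (1.3), and suppose that $\sigma$-almost every $f$ is aperiodic.

Call a non-constant $H\in\mathbb Q(s)$ *tame* if all its zeros and poles have degree at most 2 over $\mathbb Q$, and some rational number is a simple zero or a simple pole of $H$. A tame function may have many quadratic factors, so Lemma 2.1 does not apply to it directly. We get around this by averaging over a suitable family of Möbius maps.

**Claim 4.1.** *Let $\mathcal H$ be a finite set of tame functions and let $\varepsilon>0$. There is a finite nonempty set $\mathcal F$ of Möbius maps such that, for every aperiodic $f$ and every $H\in\mathcal H$,*
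$$\liminf_{N\to\infty}\mathbb E_{m,n\in[N]}\mathbb E_{g\in\mathcal F}\operatorname{Re}f\big(H(g(m/n))\big)\ge-\varepsilon .$$

We build $\mathcal F$ so that the rational zeros and poles have distinct preimages under its members, while the quadratic ones have few preimages.

Let $\mathcal Z$ be the set of rational zeros and poles of members of $\mathcal H$. Let
$$P_l(s)=(s-\xi_l)^2-D_l\qquad(1\le l\le d)$$
be distinct irreducible polynomials, including all the monic irreducible quadratic factors that occur in $\mathcal H$. Put $\zeta_l=\xi_l+\sqrt{D_l}$ and $P_0=1$.

Take a large integer $M$ and indeterminates $T_1,\ldots,T_M$. Let $\mathcal R$ consist of the $(d+1)^M$ distinct rational functions
$$\prod_{i=1}^M P_{l_i}(T_i)^{-1}\qquad(0\le l_i\le d).$$
Let $\mathcal R_i$ consist of those with $l_i=0$, and put
$$W=\Big\{\lambda\,\frac{\xi_l-T_i}{P_l(T_i)}:\ i\in[M],\ \lambda\in\mathcal R_i,\ l\in[d]\Big\}.$$
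The additive group generated by $W$ is free of finite rank. So it contains a finite nonempty set $\mathcal B$ with $|\mathcal B+W|\le2|\mathcal B|$, for example a large box.

Let $\mathcal F$ consist of the maps
$$g(y)=T_i+\frac{\lambda}{y-\beta}\qquad(i\in[M],\ \lambda\in\mathcal R_i,\ \beta\in\mathcal B).$$
There are $J=M(d+1)^{M-1}|\mathcal B|$ of them, and $g^{-1}(\zeta)=\beta+\lambda/(\zeta-T_i)$. This family has two properties.

(a) *For each $l\in[d]$, the element $g^{-1}(\zeta_l)$ takes at most $2(d+1)J/M$ values as $g$ runs over $\mathcal F$.* Indeed,
$$g^{-1}(\zeta_l)=\Big(\beta+\lambda\,\frac{\xi_l-T_i}{P_l(T_i)}\Big)-\frac{\lambda}{P_l(T_i)}\sqrt{D_l}.$$
The bracket lies in $\mathcal B+W$, and $\lambda/P_l(T_i)\in\mathcal R$. This leaves at most $2|\mathcal B|(d+1)^M$ possibilities.

(b) *The elements $g^{-1}(\zeta)$ with $(g,\zeta)\in\mathcal F\times\mathcal Z$ are pairwise distinct and lie outside $\mathcal B$.* The denominators of elements of $\mathcal B$ and $\mathcal R$ are products of the irreducible quadratics $P_l(T_j)$. So $T_i-\zeta$ is the only linear factor in the reduced denominator of $g^{-1}(\zeta)$, and this determines $i$ and $\zeta$. Since $\lambda$ does not involve $T_i$, multiplying by $\zeta-T_i$ and setting $T_i=\zeta$ recovers $\lambda$. Then $\beta$ is determined as well.

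Now specialize $T_1,\ldots,T_M$ to rational numbers outside $\mathcal Z$, in such a way that the finitely many inequalities in (b) persist. Property (a) persists automatically.

Fix $H\in\mathcal H$ and an aperiodic $f$. Let $o(\zeta)$ be the order of $H$ at $\zeta$, including $\zeta=\infty$. Since
$$g(y)-\zeta=(T_i-\zeta)\,\frac{y-g^{-1}(\zeta)}{y-\beta},$$
we can write $f(H(g(y)))=V_g(y)\prod_{l=1}^dU_{l,g}(y)$ for $y\in\mathbb Q$, where
$$V_g(y)=f\Big(H(T_i)\,(y-\beta)^{o(\infty)}\prod_{\zeta\in\mathcal Z}\big(y-g^{-1}(\zeta)\big)^{o(\zeta)}\Big),$$
$$U_{l,g}(y)=f\Big(\operatorname{Norm}\big(y-g^{-1}(\zeta_l)\big)\Big)^{o(\zeta_l)}.$$

Put $y=m/n$, and choose $\zeta\in\mathcal Z$ with $o(\zeta)=\pm1$. Consider a product of factors $V_g$ or $\overline{V_g}$ over a nonempty set of distinct maps $g$. Up to a constant, it is a product of powers of $f$ evaluated at linear forms in $m,n$. By (b), for each of these $g$, the form $m-g^{-1}(\zeta)n$ has exponent $\pm1$ and is proportional to no other form present. By Lemma 2.1 with $f_0=1$, the average of the product over $[N]^2$ tends to $0$.

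We finish with a large deviation bound and a union bound, as in Sarnak's deduction of Möbius disjointness from Chowla's conjecture [S]. For $\eta>0$ and $|x|\le1$ we have $\exp(-\eta x)\le\cosh\eta-x\sinh\eta$. Take any constants $c_g$ of modulus one. Multiplying these inequalities over $g$ and expanding, we obtain
$$\limsup_{N\to\infty}\mathbb E_{m,n\in[N]}\exp\Big(-\eta\sum_{g\in\mathcal F}\operatorname{Re}(c_gV_g)\Big)\le(\cosh\eta)^J\le\exp(\eta^2J/2).\tag{4.1}$$

Let $q\in\mathbb Z^+$. Let $\mathcal C$ be the set of all families
$$c_g=\prod_{l=1}^d u_l\big(g^{-1}(\zeta_l)\big)\qquad(g\in\mathcal F),$$
where $u_1,\ldots,u_d$ are arbitrary functions with values in the $q$th roots of unity. By (a),
$$\log|\mathcal C|\le 2d(d+1)(J/M)\log q .$$
The factor $U_{l,g}(y)$ depends on $g$ only through $g^{-1}(\zeta_l)$. So for each $y$, some member of $\mathcal C$ satisfies $|c_g-\prod_lU_{l,g}(y)|\le\pi d/q$ for all $g$.

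Sum (4.1) over $\mathcal C$ and apply Jensen's inequality. This gives
$$\limsup_{N\to\infty}\mathbb E_{m,n\in[N]}\max_{(c_g)\in\mathcal C}\Big(-\mathbb E_{g\in\mathcal F}\operatorname{Re}(c_gV_g)\Big)\le\frac{\log|\mathcal C|}{\eta J}+\frac\eta2 .$$
Hence the lower limit in the claim is at least
$$-\frac{\pi d}q-\frac\eta2-\frac{2d(d+1)\log q}{\eta M}.$$
We choose $q$, then $\eta$, then $M$, all in terms of $d$ and $\varepsilon$. This proves Claim 4.1.

We turn to the algebraic part. Call an element of $\mathbb Q(s)$ *balanced* if it is a product of factors $r(g(s))/r(g'(s))$, where $g,g'$ are Möbius maps. Let $\mathcal A$ be the set of affine maps $h(s)=\lambda s+\beta$ over $\mathbb Q$, with $\lambda\neq0$, for which
$$\frac{X(h(s))}{\lambda X(s)}\quad\text{is balanced.}$$
Balanced functions are closed under products, inverses and Möbius substitutions. Hence $\mathcal A$ is a group under composition.

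**Claim 4.2.** *Let $e\in\mathbb Q$ with $X(e)\ne0$. Then $\mathcal A$ contains two maps fixing $e$ whose slopes $\lambda,\lambda'$ satisfy $\lambda\lambda'=r(e)$ and $|\lambda|>1>|\lambda'|$.*

For $\gamma\in\mathbb Q$ with $X(\gamma)\ne0$, put
$$h_\gamma(s)=\gamma+r(\gamma)(s-\gamma),\qquad g_\gamma(s)=\frac{\gamma s+k}{s-\gamma}.$$
Direct expansion gives
$$(s-\gamma)^2Z(g_\gamma(s))=Z(\gamma)Z(s),\qquad X(\gamma)(s-\gamma)^2X(g_\gamma(s))=Z(\gamma)^2X(h_\gamma(s)).$$
Therefore
$$\frac{X(h_\gamma(s))}{r(\gamma)X(s)}=\frac{r(g_\gamma(s))}{r(s)},$$
and so $h_\gamma\in\mathcal A$. Note that $0<|r(\gamma)|<1$ when $\gamma\ne0$, while $r(0)=-1$.

Next we find $h\in\mathcal A$ that fixes $e$ and has slope of absolute value less than 1. If $e\ne0$, take $h=h_e$. If $e=0$, choose $\gamma\ne0$ with $X(\gamma)\ne0$, and let $\gamma'=h_\gamma(0)=2k\gamma/Z(\gamma)$. Then $\gamma'\ne0$ and $X(\gamma')=-k\,r(\gamma)^2\ne0$, so we may take $h=h_\gamma^{-1}\circ h_{\gamma'}\circ h_\gamma$. In both cases, $h^{-1}$ and $h_e\circ h$ are the required maps.

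Call a non-constant $R\in\mathbb Q(s)$ *admissible* if $H_1\circ R$ and $H_2\circ R$ are tame. Both $H_1$ and $H_2$ have simple poles at $0$ and $\infty$, so every Möbius map is admissible.

**Claim 4.3.** *Let $e\in\mathbb Q$ with $X(e)\ne0$. There are admissible $R_1,\ldots,R_\nu$ and signs $\epsilon_l=\pm1$ with $\epsilon_1+\cdots+\epsilon_\nu=1$ such that*
$$r(e)=\prod_{l=1}^\nu r(R_l(s))^{\epsilon_l}\quad\text{in }\mathbb Q(s).$$

Take $\lambda,\lambda'$ from Claim 4.2. Put $u=s$, and define $u'$ by
$$\lambda(1-\lambda')(u-e)+\lambda'(1-\lambda)(u'-e)=2e\,(r(e)-1).\tag{4.2}$$
The two coefficients on the left are nonzero and different. So $u'$ and $u+u'$ are non-constant affine functions of $s$. Let
$$v=e+\lambda(u-e),\qquad v'=e+\lambda'(u'-e).$$
Equation (4.2) says that $v+v'=r(e)(u+u')$. We also have $(v-e)(v'-e)=r(e)(u-e)(u'-e)$ and $X(e)=r(e)Z(e)$. Hence
$$vv'+k=(v-e)(v'-e)+e(v+v')-X(e)=r(e)(uu'-k).$$
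Thus one rational function has two representations:
$$R=\frac{uu'-k}{u+u'}=\frac{vv'+k}{v+v'}.$$
The first representation factors $Z(R)$, and the second factors $X(R)$:
$$Z(R)=\frac{Z(u)Z(u')}{(u+u')^2},\qquad X(R)=\frac{X(v)X(v')}{(v+v')^2}.\tag{4.3}$$

By (4.3), all zeros and poles of $H_1\circ R$ and $H_2\circ R$ have degree at most 2. At the rational root of $u+u'$ we have $uu'-k=-Z(u)\neq0$. So $R$ has a simple pole there, and therefore so do $H_1\circ R$ and $H_2\circ R$. Hence $R$ is admissible.

By Claim 4.2, the function
$$E=\frac{X(v)X(v')}{\lambda\lambda'X(u)X(u')}$$
is balanced. From (4.3) we get
$$r(R)=r(e)^{-2}\,\frac{X(v)X(v')}{Z(u)Z(u')}=r(e)^{-1}r(u)\,r(u')\,E .$$
So $r(e)=r(u)\,r(u')\,E/r(R)$, which is an identity of the required form.

**Claim 4.4.** *Let $e\in\mathbb Q$ with $X(e)\ne0$. Then $f(H_0(e))=-1$ for $\sigma$-almost every $f$.*

Since the signs in Claim 4.3 add up to 1, the number $\nu$ is odd and
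$$H_0(e)=\prod_{l=1}^\nu H_0(R_l(s))^{\epsilon_l}.$$
By (3.2) and (1.3), for all but finitely many $s\in\mathbb Q$,
$$\begin{aligned}\int|1+f(H_0(e))|^2\,d\sigma&\le2\nu\sum_{l=1}^\nu\int\big(1+\operatorname{Re}f(H_0(R_l(s)))\big)\,d\sigma\\&=-2\nu\sum_{l=1}^\nu\int\operatorname{Re}\big(f(H_1(R_l(s)))+f(H_2(R_l(s)))\big)\,d\sigma .\end{aligned}$$

Let $\varepsilon>0$, and apply Claim 4.1 to the $2\nu$ tame functions $H_1\circ R_l$ and $H_2\circ R_l$. Average the last inequality over $s=g(m/n)$ with $g\in\mathcal F$ and $m,n\in[N]$, and let $N\to\infty$. Almost every $f$ is aperiodic, so Fatou's lemma gives
$$\int|1+f(H_0(e))|^2\,d\sigma\le4\nu^2\varepsilon .$$
As $\nu$ does not depend on $\varepsilon$, Claim 4.4 follows.

Finally, take $e=0$ in Claim 4.4. Since $H_0(0)=-\rho$, we get $f(\rho)=-1$ for almost every $f$. This is impossible if $\rho=1$. If $\rho\ne1$, then (2.3) gives $f(H_0(e_0))=1$ for almost every $f$, which contradicts Claim 4.4 with $e=e_0$. This proves Theorem 1.2. ∎
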